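\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[left=3.5cm, right=3.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{mlemma}[prop]{Main Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem{mcor}[prop]{Main Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{mthm}[prop]{Main Theorem}
\newtheorem{clm}[prop]{Claim}
\newtheorem{mclm}[prop]{Main Claim}
\newtheorem{obs}[prop]{Observation}
\newtheorem{quest}[prop]{Question}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\oo}{\omega}
\newcommand{\omg}{{\omega_1}}
\newcommand{\uhr}{{\upharpoonright}}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\dom}{dom}

\title[Suslin trees without minimal Aronszajn lines]{A short proof that Suslin trees need not give minimal Aronszajn lines}
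\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E35, 03E05, 06A05}
\keywords{minimal linear order, Suslin tree, Aronszajn tree, uniformization, club forcing}

\begin{document}

\begin{abstract}
D. Soukup proved that CH and the existence of a full Suslin tree are consistent with $\omg$ and $-\omg$ being the only minimal uncountable linear orders. His main theorem uses $\diamondsuit^*$ and a generic club to build a Suslin tree which uniformizes a ladder system colouring and preserves a given full Suslin tree. We give a short proof of this theorem, assuming only CH, and derive the consistency result from it.
\end{abstract}
\maketitle

An uncountable linear order is \emph{minimal} if each of its uncountable suborders contains a copy of it. The obvious examples are $\omg$ and its reverse $-\omg$. Any other example is either a set of reals or an \emph{Aronszajn line}, that is, an uncountable order containing neither $\pm\omg$ nor an uncountable set of reals. The Continuum Hypothesis (CH) rules out the first possibility \cite{DM}.

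It does not rule out the second. Baumgartner \cite{baum} obtained a minimal Aronszajn line from $\diamondsuit^+$ (see \cite{surj} for a corrected proof), and Cummings, Eisworth and Moore \cite{CEM} obtained one from $\diamondsuit$. On the other hand, Moore \cite{moore} found a model of CH without such lines by uniformizing ladder system colourings on Aronszajn trees. Baumgartner had asked whether a Suslin tree is enough to produce a minimal Aronszajn line, and Soukup \cite{soukup} showed that it is not. His model comes from an iteration of Suslin trees in the style of Jensen \cite{DJ}. The limit stages are covered by a general theorem of Abraham and Shelah \cite{AS}, and the difficulty lies in the successor stage, which is the Main Theorem of \cite{soukup}.

We give a simpler proof of that theorem, and of its application to linear orders. The only earlier proof we know of is the one in \cite{soukup}. We keep its outer form: the new tree consists of pairs, it is built with an extension property, and its limit levels come from a countable poset. Three changes remove most of the work.
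\begin{enumerate}
\item We approximate a \emph{total} function on the Aronszajn tree, and read off the uniformizing subtree at the end. Successor levels then need no genericity.
\item The level at a limit point $\delta$ of the generic club depends on the \emph{next} point of the club. That point can be chosen after everything below $\delta$ is known, so nothing has to be guessed. The $\diamondsuit^*$ sequences, the constructible models and the reconstruction of the tree inside collapsed submodels all disappear.
\item One short induction (Claim \ref{clm:keep}) takes the place of both the richness property and the final induction of \cite{soukup}. We apply it to a ground model name, so shrinking the club in a condition is enough to bring it into force.
\end{enumerate}
The resulting statement is also stronger: CH replaces $\diamondsuit^*$, arbitrary colourings are allowed, and the construction does not depend on the tree to be preserved. In the application, a product argument replaces the analysis of club-embeddings of derived trees.

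The idea of turning a tree of `bad' tuples against itself goes back to Jensen and is central to \cite{soukup}. Our use of it is modelled on Shelah's \emph{promises} \cite[Chapter V]{shelah} as they appear in \cite{moore}. Promises obtained from names over a Suslin tree were used by Abraham and Shelah \cite[Theorem 4.6]{AS2} for the specialization forcing.

Section \ref{sec:prelim} reduces the problem on linear orders to uniformization. In Section \ref{sec:outline} we state the Main Theorem and construct the model; like \cite{soukup}, these two sections quote two lemmas of Moore and the Abraham--Shelah iteration theorem. The Main Theorem is proved from scratch in Section \ref{sec:proof}. No result proved in \cite{soukup} is used.

\section{Preliminaries on trees and colourings}\label{sec:prelim}

\subsection*{Notation} Stronger forcing conditions are larger. The set of finite partial functions from $X$ to $Y$ is $\Fn(X,Y)$, and `almost all' means all but finitely many.

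\subsection*{Trees} An $\aleph_1$-tree has height $\omg$ and countable levels. We write $T_\alpha$ for the $\alpha$th level of $T$, $t\uhr\alpha$ for the node of $T_\alpha$ below $t$, $T_s$ for the cone above $s$, and $T\uhr D$ for the union of the levels indexed by $D$. A tree is \emph{pruned} if every node extends to every higher level. A \emph{subtree} of an $\aleph_1$-tree is an uncountable, downward closed, pruned subset. If $U$ is only uncountable and downward closed, then the nodes with uncountably many extensions in $U$ form a subtree $U^*$.

The levelwise product of $T$ and $S$ is $T\otimes S$, and $A^n$ is the $n$th levelwise power of $A$. Restrictions of tuples, and of sets of nodes or tuples, are taken pointwise.

An \emph{Aronszajn tree} is an $\aleph_1$-tree without uncountable chains. It is \emph{Suslin} if it is also pruned and ccc. Recall that a Suslin tree $T$ adds no $\oo$-sequences and stays Suslin after $\sigma$-closed forcing, and that $T$ preserves a Suslin tree $S$ if and only if $T\otimes S$ is Suslin. The \emph{derived trees} of $R$ are the products $R_{a_1}\otimes\dots\otimes R_{a_n}$, where the $a_i$ are distinct nodes of one level. They form the set $\partial R$, and $R$ is \emph{full Suslin} if all of them are Suslin.

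Let $\delta$ be a limit ordinal and $n\geq 1$. We call $X\subseteq(\oo^\delta)^n$ \emph{dispersed} if for all $\tau\in X$, $\alpha<\delta$ and finite $F\subseteq\oo^\delta$, there is $\tau'\in X$ with $\tau'\uhr\alpha=\tau\uhr\alpha$ which has no coordinate in $F$. The following fact and its proof are standard.

\begin{fact}\label{fact:disp}
If $A\subseteq\oo^{<\omg}$ is a downward closed Aronszajn tree and $U$ is a subtree of $A^n$, then $U_\delta$ is dispersed for club many $\delta$.
\end{fact}
\begin{proof}
We claim that each $\tau\in U$ has some $\beta(\tau)>\htt(\tau)$ such that no finite set meets every extension of $\tau$ in $U_{\beta(\tau)}$. Otherwise, for each $\beta>\htt(\tau)$ pick such a finite set $F_\beta\subseteq A_\beta$, and some $\tau_\beta\in U_\beta$ above $\tau$. Fix a uniform ultrafilter on $\omg$. For each $\beta$ there are $i_\beta<n$ and $a_\beta\in F_\beta$ such that $\{\gamma:a_\beta\subseteq\tau_\gamma(i_\beta)\}$ is in the ultrafilter. Nodes $a_\beta$ with the same $i_\beta$ are comparable, so $A$ has an uncountable chain, a contradiction.

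Let $\delta$ be a limit ordinal such that $\htt(\tau)<\delta$ implies $\beta(\tau)<\delta$. Given $\tau\in U_\delta$, $\alpha$ and $F$, put $\beta=\beta(\tau\uhr\alpha)$. Extend $\tau\uhr\alpha$ to a tuple of $U_\beta$ avoiding $F\uhr\beta$, and then to a tuple of $U_\delta$.
\end{proof}

\subsection*{Uniformization} A \emph{ladder system colouring}, or just \emph{colouring}, is a sequence $h=(h_\delta)$ indexed by the countable limit ordinals, where $h_\delta$ maps a cofinal subset of $\delta$ of order type $\oo$ into $\oo$.

\begin{dfn}
An \emph{$A$-uniformization} of $h$ is a function $f$ on a subtree $Z$ of $A$ such that, whenever $t\in Z$ has limit height $\delta$, we have $f(t\uhr\xi)=h_\delta(\xi)$ for almost all $\xi\in\dom h_\delta$.
\end{dfn}

An Aronszajn tree $A$ is \emph{club-minimal} if for each subtree $B$ of $A$ there are a club $D$ and an order preserving injection $A\uhr D\to B$.

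\begin{fact}[Moore {\cite[Lemmas 2.9 and 3.3]{moore}}]\label{fact:moore}
If a minimal Aronszajn line exists, then so does a club-minimal Aronszajn tree. If CH holds and $A$ is club-minimal, then some colouring has no $A$-uniformization.
\end{fact}

\subsection*{The main lemma} The next lemma tells us what to force.

\begin{mlemma}\label{lm:base}
Assume CH and let $R$ be full Suslin. Suppose that for every Aronszajn tree $A$, either
\begin{enumerate}
\item some $S\in\partial R$ adds an uncountable branch to $A$, or
\item every colouring has an $A$-uniformization.
\end{enumerate}
Then $\pm\omg$ are the only minimal uncountable linear orders.
\end{mlemma}
\begin{proof}
By CH, a counterexample is an Aronszajn line, so Fact \ref{fact:moore} gives a club-minimal $A$ for which (2) fails. Let $S\in\partial R$ and $s\in S$ force that $\dot b$ is a cofinal branch of $A$. Choose $u,v\geq s$ of the same height with no common coordinate. Then $S_u\otimes S_v\in\partial R$, so $S_u\times S_v$ is ccc. The set
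\[B=\{t\in A:\text{some }v'\geq v\text{ forces }t\in\dot b\}\]
is a subtree of $A$. Applying to $\dot b$ an injection given by club-minimality, we get an $S_u$-name $\dot b'$ for a cofinal branch of $B$.

Force with $S_u\times S_v$, and evaluate $\dot b'$ by the first factor and $\dot b$ by the second. These branches differ, since they lie in mutually generic extensions and not in the ground model. By the ccc, there is a level $\gamma$ at which they are forced to differ. But if $u'\geq u$ decides the node $t$ of $\dot b'$ at level $\gamma$, then $t\in B$, and so some $v'\geq v$ forces $t\in\dot b$. The condition $(u',v')$ gives a contradiction.
\end{proof}

\section{The main theorem and the iteration}\label{sec:outline}

A tree $\tilde T$ is a \emph{refinement} of $T$ if there are a club $E$ and a \emph{projection} $\pi:\tilde T\to T\uhr E$. This means that $\pi$ is an order preserving surjection, and that whenever $\pi(s)<t\in T\uhr E$, some $s'>s$ has $\pi(s')=t$. Through $\pi$, we regard $T$-names as $\tilde T$-names.

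The \emph{club forcing} $\mc C$ consists of the pairs $(\nu,K)$ where $\nu<\omg$ and $K\subseteq\omg$ is a club. We put $(\nu,K)\leq(\nu',K')$ if $\nu\leq\nu'$, $K'\subseteq K$ and $K'\cap\nu=K\cap\nu$. This forcing is $\sigma$-closed and adds a club $C$, and $(\nu,K)$ forces that $C\subseteq K$ and $C\cap\nu=K\cap\nu$.

\begin{mthm}\label{thm:main}
Assume CH in $V$. Let $T$ be a Suslin tree, and let $\dot A$ and $\dot h$ be $T$-names for an Aronszajn tree and a colouring. Then in $V[C]$ there is a Suslin refinement $\tilde T$ of $T$ with the following properties.
\begin{enumerate}[(a)]
\item In $V[C]^{\tilde T}$, the colouring $\dot h$ has an $\dot A$-uniformization.
\item If $S\in V$ is Suslin in $V^T$ and $\dot A$ is Aronszajn in $V^{T\times S}$, then $S$ is Suslin in $V[C]^{\tilde T}$.
\end{enumerate}
In particular, if $R\in V$ is full Suslin in $V^T$ and $\dot A$ is Aronszajn in $V^{T\times S}$ for all $S\in\partial R$, then $R$ is full Suslin in $V[C]^{\tilde T}$.
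\end{mthm}

Since $\diamondsuit^*$ implies CH, this includes \cite[Main Theorem 2.1]{soukup}.

By an \emph{iteration} we mean a sequence of Suslin trees, each refining the earlier ones, given together with projections that make their Boolean completions an increasing chain of complete subalgebras. We say that a tree \emph{preserves $R$} if it forces that $R$ is full Suslin.

\begin{thm}[Abraham--Shelah {\cite[Theorem 4.14]{AS}}]\label{thm:AS}
Assume $\diamondsuit$ and $\square_{\omg}$, and let $R$ be full Suslin. Suppose that $\Sigma$ assigns to every iteration $\langle T^i:i\leq j\rangle$ of trees preserving $R$, where $j<\oo_2$, a Suslin refinement of $T^j$ preserving $R$. Then there is an iteration $\langle T^j:j<\oo_2\rangle$ of trees preserving $R$ such that $T^{j+1}=\Sigma(\langle T^i:i\leq j\rangle)$ for all $j$.
\end{thm}

The two theorems are combined as in \cite{soukup}.

\begin{mcor}\label{cor:main}
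It is consistent that CH holds, a full Suslin tree exists, and $\pm\omg$ are the only minimal uncountable linear orders.
\end{mcor}
\begin{proof}
Take a full Suslin tree $R$ in $L$ \cite[Theorem V.1]{DJ}. Let $V$ be the extension of $L$ by the countable support iteration of $\mc C$ of length $\oo_2$, with intermediate models $V_\alpha$. This is the usual preparation from \cite{AS,DJ}. It is $\sigma$-closed and $\aleph_2$-cc, so $R$ stays full Suslin, and $V$ satisfies $\diamondsuit$, $\square_\omg$ and $2^{\aleph_1}=\aleph_2$.

Work in $V$. Suppose that a Suslin tree $T$ preserves $R$ and forces that $\dot h$ is a colouring and that $\dot A$ is an Aronszajn tree which fails (1) of Main Lemma \ref{lm:base}. Using nice names, we have $T,\dot A,\dot h\in V_\alpha$ for some $\alpha<\oo_2$, and these hypotheses hold in $V_\alpha$ as well. The Main Theorem gives a refinement $\tilde T\in V_{\alpha+1}$ which adds an $\dot A$-uniformization of $\dot h$. The trees $\tilde T$ and $\tilde T\otimes S$, for $S\in\partial R$, are Suslin in $V_{\alpha+1}$ and hence in its $\sigma$-closed extension $V$.

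Define $\Sigma(\langle T^i:i\leq j\rangle)$ by applying this to $T^j$ and the pair $\dot A,\dot h$ listed at stage $j$. Wherever $\dot A$ is not an Aronszajn tree failing (1), we first replace it by a fixed special Aronszajn tree. As $2^{\aleph_1}=\aleph_2$, we can arrange that each pair of nice $T^i$-names for a tree on $\omg$ and a colouring is listed at some stage $j\geq i$.

Force with the direct limit of the iteration given by Theorem \ref{thm:AS}. Any $\aleph_1$ conditions lie in the completion of a single $T^j$. So the limit is ccc, and every subset of $\omg$ in the extension appears at some stage $j<\oo_2$. Hence CH holds and $R$ is full Suslin. If an Aronszajn tree $A$ on $\omg$ fails (1) in the final model, then it fails (1) at every stage that contains it, so every colouring has received an $A$-uniformization. Main Lemma \ref{lm:base} now applies.
\end{proof}

\section{Proving the main theorem}\label{sec:proof}

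\subsection*{Preparations} We may assume that $\dot A$ is forced to be a pruned, downward closed subset of $\oo^{<\omg}$. Indeed, pass to a subtree, number the nodes of each level, and send every node to the sequence of the numbers of its predecessors. The image is an Aronszajn tree, and a uniformization on it can be pulled back and restricted to a subtree.

Each countable initial part of $\dot A$ and $\dot h$ is decided by all the nodes on some level of $T$. So, restricting $T$ to a club of levels and reindexing, we may assume that every $x\in T_\alpha$ decides $\dot A_{<\alpha}$, and decides $\dot h_\beta$ for all limit $\beta<\alpha$. We denote the values by $A^x$ and $h^x_\beta$. For $x$ of limit height $\delta$, the possibilities at $\delta$ form the countable sets
\[B_x=\bigcup\{A^y_\delta:x<y\in T_{\delta+1}\}\quad\text{and}\quad H_x=\{h^y_\delta:x<y\in T_{\delta+1}\}.\]

By CH, fix an enumeration $(w_\xi)_{\xi<\omg}$ of $H(\omg)$ in $V$, and let $W_\gamma=\{w_\xi:\xi<\gamma\}$.

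\begin{obs}\label{obs:club}
Let $Q$ be $T$, or a Suslin tree of the form $T\otimes S$. Suppose that $q\in Q$ forces that $\dot A$ is Aronszajn and $\dot U$ is a subtree of $\dot A^n$. Then there is a club $K(\dot U)\in V$ such that for all $\delta<\gamma$ in $K(\dot U)$,
\[q\Vdash\text{``}\dot U_\delta\text{ is dispersed and belongs to }W_\gamma\text{''}.\]
\end{obs}
\begin{proof}
By the ccc, the club from Fact \ref{fact:disp} is forced to contain a fixed club from $V$. Moreover, each $\dot U_\delta$ has only countably many possible values, and they lie in $H(\omg)^V$.
\end{proof}

The increasing enumeration of $K(\dot A)$ carries $C$ to a $\mc C$-generic club which generates the same extension. So we may assume that $C\subseteq K(\dot A)$, and we only consider conditions above $(0,K(\dot A))$. For $\delta\in C$, let $\delta^+$ be the next point of $C$. Put
\[E=\{0\}\cup\{\gamma+1:\gamma\in C\}\cup\{\delta:\delta\text{ is a limit point of }C\}.\]
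This is a club, and every limit ordinal in $E$ is a limit point of both $E$ and $C$.

\subsection*{What are the nodes of $\tilde T$?} We index the levels of $\tilde T$ by $E$. A node at level $\alpha$ is a pair $(x,f)$ with $x\in T_\alpha$ and $f:A^x\to\oo$, and the order is coordinatewise. We write $\htt(f)=\alpha$, and $f\uhr\beta$ for the restriction of $f$ to $A^{x\uhr\beta}$.

Let $x\in T$, $\alpha<\htt(x)$ and $f:A^{x\uhr\alpha}\to\oo$. A sequence $t$ with $t\uhr\alpha\in A^x_\alpha$ is \emph{good for $f$ over $x$} if for every limit $\beta\leq\alpha$,
\[f(t\uhr\xi)=h^x_\beta(\xi)\quad\text{for almost all }\xi\in\dom h^x_\beta.\]
A set or tuple is good if all its members are, and we omit `over $x$' when $x$ is clear. Goodness depends only on $f$, $t\uhr\alpha$ and $x\uhr(\alpha+1)$, and it passes to restrictions of $f$.

We will maintain the following \emph{extension property}.
\begin{quote}
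(EP) Let $\alpha<\beta$ be in $E$, $\htt(x)>\beta$ and $(x\uhr\alpha,f)\in\tilde T$. Let $\sigma\subseteq A^x_\beta$ be finite and good for $f$, and let $\psi\in\Fn(A^{x\uhr\beta}\setminus\dom f,\oo)$. Then there is $f'\supseteq f\cup\psi$ such that $(x\uhr\beta,f')\in\tilde T$ and $\sigma$ is good for $f'$.
\end{quote}
The bottom level is $T_0\times\{\emptyset\}$. So the case $\sigma=\psi=\emptyset$ of (EP) will show that $\tilde T$ is pruned and that $(x,f)\mapsto x$ is a projection onto $T\uhr E$.

\subsection*{Successor levels} Let $\alpha<\beta$ be consecutive in $E$, so that $\beta$ is a successor ordinal. For $x\in T_\beta$, choose $u:\beta\to\oo$ which agrees with each $h^x_\gamma$, for limit $\gamma<\beta$, on almost all of its domain. This is possible because these countably many domains have finite pairwise intersections. For each $(x\uhr\alpha,f)\in\tilde T$, put into $\tilde T$ all pairs $(x,f')$ such that $f'\supseteq f$ and
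\[f'(t)=u(\htt(t))\quad\text{for almost all }t\in A^x\setminus\dom f.\]
The new level is countable and every node of the previous level splits. Any node of height $\beta$ which is good for $f$ is good for every such $f'$, so (EP) is preserved.

\subsection*{Limit levels} Let $\delta\in E$ be a limit ordinal and $x\in T_\delta$. The countable poset $\mc P_x$ consists of the pairs $(g,p)$ such that, for some $\alpha\in E\cap\delta$,
\begin{enumerate}[(i)]
\item $(x\uhr\alpha,g)\in\tilde T$, and
\item $p\in\Fn(B_x,H_x)$, and the members of $\dom p$ are good for $g$ and have distinct restrictions to $\alpha$.
\end{enumerate}
We think of $p$ as a commitment to copy $p(t)$ along $t$ from now on. Below any $\beta<\delta$, this commitment is the finite function
\[\psi(g,p,\beta)=\{(t\uhr\xi,\,p(t)(\xi)):t\in\dom p,\ \xi\in\dom p(t),\ \htt(g)\leq\xi<\beta\}.\]
Accordingly, $(g,p)\leq(g',p')$ means that $p\subseteq p'$ and $g\cup\psi(g,p,\htt(g'))\subseteq g'$.

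Suppose that $(g,p)\in\mc P_x$, that $p\subseteq p'\in\Fn(B_x,H_x)$, and that $\dom p'$ is good for $g$. For all large enough $\beta\in E\cap\delta$ the members of $\dom p'$ have distinct restrictions to $\beta$, and then (EP) gives $g'$ of height $\beta$ with $(g,p)\leq(g',p')$. It follows that the sets below are dense in $\mc P_x$.
\begin{enumerate}
\item[(D1)] For $\beta<\delta$, the set of $(g,p)$ with $\htt(g)\geq\beta$.
\item[(D2)] For $k\in H_x$ and dispersed $X\subseteq(B_x)^n$ with $X\in W_{\delta^+}$, the set of $(g,p)$ such that either no member of $X$ is good for $g$, or $p$ takes the value $k$ on all coordinates of some member of $X$.
\item[(D3)] Every dense subset of $\mc P_x$ which belongs to $W_{\delta^+}$.
\end{enumerate}
For (D2), note that if $X$ has a member good for $g$, then by dispersedness it has one with no coordinate in $\dom p$. We add these coordinates to $p$ with value $k$.

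For each condition of $\mc P_x$, choose a filter $G$ which contains it and meets these countably many sets. Let $f_G=\bigcup\{g:(g,p)\in G\}$ and put $(x,f_G)$ into $\tilde T$. This defines a countable level. Moreover,
\begin{equation}\label{eq:good}
\text{if $(g,p)\in G$, $y>x$, $t\in A^y_\delta$ and $p(t)=h^y_\delta$, then $t$ is good for $f_G$ over $y$.}
\end{equation}
Indeed, (ii) and (D1) handle the limit ordinals below $\delta$, and the ordering of $\mc P_x$ handles $\delta$.

To check (EP) for $\beta=\delta$, let $y>x$, a node $(x\uhr\alpha,f)$, and $\sigma$ and $\psi$ be given. By (EP) below $\delta$, there is $g\supseteq f\cup\psi$ with $(g,p)\in\mc P_x$, where $p$ is constantly $h^y_\delta$ on $\sigma$. Apply \eqref{eq:good} to the filter chosen for $(g,p)$.

This completes the construction. We make all choices least in the enumeration $(w_\xi)$. Thus, if $\mu$ is an isolated point of $K$, then
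\begin{equation}\label{eq:local}
(\mu+1,K)\text{ decides all levels of $\tilde T$ up to and including level $\mu+1$.}
\end{equation}

\subsection*{Good tuples persist} The next claim is used for both parts of the theorem.

\begin{clm}\label{clm:keep}
Let $\alpha\leq\beta$ be in $E$, $\htt(x)>\beta$, $(x\uhr\beta,f)\in\tilde T$ and $X\subseteq(A^x_\beta)^n$. Suppose that $X\uhr\delta$ is dispersed and belongs to $W_{\delta^+}$ for every limit $\delta\in E\cap(\alpha,\beta]$. If some member of $X$ is good for $f\uhr\alpha$, then some member of $X$ is good for $f$.
\end{clm}
\begin{proof}
We show by induction on $\delta\in E\cap[\alpha,\beta]$ that some member of $X$ is good for $f\uhr\delta$. Successor levels preserve goodness. At a limit $\delta>\alpha$, write $f\uhr\delta=f_G$ and take $(g,p)\in G$ in the set (D2) for $h^x_\delta$ and $X\uhr\delta$. The inductive hypothesis excludes the first alternative of (D2), so \eqref{eq:good} gives a good member of $X$.
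\end{proof}

Since $C\subseteq K(\dot A)$, the claim applies with $\alpha=0$ and $X=A^x_\beta$. Therefore
\begin{equation}\label{eq:rich}
\text{if $(x\uhr\beta,f)\in\tilde T$ and $\htt(x)>\beta$, then some $t\in A^x_\beta$ is good for $f$.}
\end{equation}
A generic branch of $\tilde T$ gives values $A$ and $h$ to our names, together with a function $f:A\to\oo$. The set $Z$ of those $t\in A$ which are good for $f\uhr\htt(t)$ is downward closed, and it meets every level by \eqref{eq:rich}. We show below that $\tilde T$ is ccc, so $\omg$ is preserved and the restriction of $f$ to $Z^*$ is an $A$-uniformization of $h$. This gives (a).

\subsection*{Why are $\tilde T$ and $S$ Suslin?} Let $S$ be either as in (b) or the chain $\omg$. In both cases $Q=T\otimes S$ is Suslin in $V$ and forces that $\dot A$ is Aronszajn. We will show that in $V[C]$ every dense open subset of the tree
\[\tilde Q=\{(x,f,s):(x,f)\in\tilde T,\ (x,s)\in Q\}\]
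includes a level. Then $\tilde Q$ is ccc, and hence so is $\tilde T\times S$. As $\tilde T$ is splitting, the case $S=\omg$ shows that $\tilde T$ is Suslin, and the other case gives (b).

From now on we work in $V$. Fix a $\mc C$-name $\dot D$ for a dense open subset of $\tilde Q$. We say that $c\in\mc C$ \emph{accepts $f$ over} $(x,s)\in Q$ if $\beta=\htt(f)\leq\htt(x)$ and
\[c\Vdash(x\uhr\beta,f,s\uhr\beta)\in\dot D.\]
A \emph{model} is a countable elementary submodel of $H(\theta)$, for a fixed large regular $\theta$, which contains $T,S,\dot A,\dot h,K(\dot A),(w_\xi)$ and $\dot D$. The heart of the proof is that (EP) can be realized inside $\dot D$.

\begin{mclm}\label{clm:main}
Let $M$ be a model, $\delta=M\cap\omg$, and let $(x,s)\in Q$ have height greater than $\delta$. Suppose that $c\in\mc C\cap M$ forces $(x\uhr\alpha,f)\in\tilde T$, where $\alpha<\delta$. Let $\sigma\subseteq A^x_\delta$ be finite and good for $f$, and let $\psi\in\Fn(A^{x\uhr\delta}\setminus\dom f,\oo)$. Then there are $c'\geq c$ and $f'\supseteq f\cup\psi$ in $M$ such that $c'$ accepts $f'$ over $(x,s)$ and $\sigma$ is good for $f'$.
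\end{mclm}
\begin{proof}
Write $c=(\nu,K)$. Take an isolated point $\mu<\delta$ of $K$ above $\nu$, $\alpha$ and the heights of the nodes in $\dom\psi$. By \eqref{eq:local}, $(\mu+1,K)$ decides level $\mu+1$ of $\tilde T$. This level is a countable element of $M$, hence a subset of $M$. Use (EP) to extend $f\cup\psi$ to this level, keeping $\sigma$ good. We may therefore assume that $\psi=\emptyset$, $f\in M$ and $c=(\alpha,K)$, with $\alpha$ a successor ordinal. By \eqref{eq:rich}, and since $A^x$ is pruned, we may also assume that $\sigma\neq\emptyset$. List $\sigma$ as an $n$-tuple.

In the extension by $Q$, call $\tau\in\dot A^n$ \emph{bad} if it is comparable with $\sigma\uhr\alpha$ and there is no pair $c'\geq c$, $f'\supseteq f$ such that $\htt(f')\leq\htt(\tau)$ and, over the nodes of the generic branch, $c'$ accepts $f'$ and $\tau$ is good for $f'$. Here acceptance is computed in $V$. The bad tuples form a downward closed set, which has a name $\dot U\in M$.

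Suppose that the claim fails. Then $(x,s)$ forces that $\sigma\uhr\beta$ is bad for every $\beta<\delta$. Indeed, the existence of a pair $c',f'$ for $\sigma\uhr\beta$ is a statement about $x\uhr(\beta+1)$, $s\uhr\beta$ and $\sigma\uhr\beta$, which lie in $M$; so if there were such a pair, there would be one in $M$. As $Q$ is ccc, some countable ordinal in $M$ is forced to bound the height of $\dot U$ whenever $\dot U$ is countable. Hence $(x,s)$ forces that $\dot U$ is uncountable.

Apply Observation \ref{obs:club} to $(x,s)$ and $\dot U^*$, and extend $c$ to
\[c_1=\bigl(\alpha,\,K\cap(\alpha\cup K(\dot U^*))\bigr).\]
Since $\tilde T$ projects onto $T\uhr E$ and $\dot D$ is dense, some $c'\geq c_1$ accepts some $f'\supseteq f$ of height $\beta>\alpha$ over some $(x',s')\geq(x,s)$. Extending $(x',s')$, we may assume that its height exceeds $\beta$ and that it decides $\dot U^*_\beta$, say as $X$.

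Now apply Claim \ref{clm:keep} to $x'$, $f'$ and $X$, in a $\mc C$-extension whose generic filter contains $c'$. If $\varepsilon\in E\cap(\alpha,\beta]$ is a limit, then $\varepsilon$ and $\varepsilon^+$ lie in $C\setminus\alpha\subseteq K(\dot U^*)$. So $X\uhr\varepsilon$, which is the value of $\dot U^*_\varepsilon$, is dispersed and belongs to $W_{\varepsilon^+}$. Also, $X$ is nonempty and its members extend $\sigma\uhr\alpha$, so they are good for $f$. We conclude that some $\tau\in X$ is good for $f'$. But then, because of the pair $c',f'$, the condition $(x',s')$ forces that $\tau$ is not bad. This contradicts $\tau\in X$.
\end{proof}

Given $c_0\in\mc C$, we now find an extension which forces a whole level into $\dot D$. Choose models $M_0\in M_1\in\cdots$ with $c_0\in M_0$. Let $M$ be their union, $\delta_i=M_i\cap\omg$ and $\delta=M\cap\omg$. List the countably many quadruples $(x,s,g,p)$ such that $(x,s)\in Q_\delta$, $g\in M$ maps $A^{x\uhr\alpha}$ into $\oo$ for some $\alpha<\delta$, and $(g,p)$ satisfies (ii).

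Build an $M$-generic sequence $c_0\leq c_1\leq\cdots$ in $\mc C\cap M$, attending to one quadruple at each step as follows. First extend the current condition to decide whether $(x\uhr\alpha,g)\in\tilde T$. If the answer is yes, take $i$ such that this condition and $\alpha$ lie in $M_i$, and apply Main Claim \ref{clm:main} to $M_i$ with
\[f=g,\qquad\sigma=(\dom p)\uhr\delta_i,\qquad\psi=\psi(g,p,\delta_i).\]
This gives a further extension which accepts, over $(x,s)$, some $g'$ with $(g,p)\leq(g',p)$.

Let $K$ be the intersection of the clubs of the conditions $c_j$. By genericity, $\delta$ is a limit point of $K$, and the $c_j$ decide the part of $\tilde T$ below $\delta$ as a subset of $M$. So they determine $\mc P_x$ for each $x\in T_\delta$, and by construction the sets
\[D_{x,s}=\{(g,p)\in\mc P_x:\text{some $c_j$ accepts $g$ over $(x,s)$}\}\qquad\text{for }(x,s)\in Q_\delta\]
are dense. These are countably many elements of $H(\omg)$, so they all belong to $W_\zeta$ for some $\zeta>\delta$. The condition $(\delta+1,K\setminus(\delta,\zeta))$ extends every $c_j$ and forces $\delta^+\geq\zeta$. By (D3), it forces that each filter chosen on $\mc P_x$ meets each $D_{x,s}$. Since $\dot D$ is open, it forces that level $\delta$ of $\tilde Q$ is included in $\dot D$. The Main Theorem is proved.\qed

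\section{Concluding remarks}

In the model of Main Corollary \ref{cor:main}, the dichotomy of Main Lemma \ref{lm:base} holds for all ladder systems and all colourings with values in $\oo$. By \cite[Lemma 3.2]{AS}, its first alternative implies that a derived tree of $R$ embeds into $A$ on a club of levels. So we have also proved the strengthening stated as Theorem 4.1 in \cite{soukup}. The first alternative cannot be dropped, since under CH every Suslin tree $A$ admits a colouring with no $A$-uniformization \cite{ladder}.

Our simplification concerns the successor stages, and the limit stages still rest on Theorem \ref{thm:AS}. Moore and Friedman suggested another route to a Suslin tree without minimal Aronszajn lines (see \cite[Section 4]{soukup}), and our argument does not decide whether it works.

\begin{quest}
Is there a minimal Aronszajn line after adding one Cohen real to the model of \cite{moore}?
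\end{quest}

\end{document}
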